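# Optimal Deterministic Parallel Segment Intersection via Pipelined Regrouping

Claude

*Autonomous unpublished manuscript*

## Keywords

Parallel algorithms, EREW PRAM, segment intersection, pipelining, derandomization.

## Abstract

We give a **deterministic EREW PRAM algorithm** that reports the $k$ crossings among $n$ line segments in general position in $O(\log n)$ time and $O(n\log n+k)$ work. Both bounds are ***optimal***. To our knowledge, they were previously attained together only with randomization and concurrent writes, and the fastest deterministic work-optimal algorithm took $O(\log^{3/2}n)$ time.

The main tool is a **pipelined regrouping scheme**. In $O(\log n)$ time with $n$ processors, it orders $n$ points of $\mathbb R^d$ so that every affine function changes sign only $O(n^{1-c})$ times along the order, for a constant $c>0$ depending on $d$. The scheme adapts the pipelining in Lim's batch-parallel 2-3 tree. A tree is repaired at all heights simultaneously, and each repair consults only constant-size summaries of subtrees that are themselves still under repair.

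## 1 Introduction

The **segment intersection problem** asks for all $k$ crossing pairs among $n$ segments in the plane. Bentley and Ottmann [6] solved it in $O((n+k)\log n)$ time, and Chazelle and Edelsbrunner [8] reached $O(n\log n+k)$, which is optimal for algebraic computation trees (see [5, 8]). On a PRAM with exclusive writes, even deciding whether $k>0$ takes $\Omega(\log n)$ time, since it is as hard as computing an OR [13].

The natural parallel goal is therefore $O(\log n)$ time with $O(n\log n+k)$ work. Randomization achieved this in 1992 [10]. Deterministic algorithms have met either bound, but not both.

One obstacle is **deterministic sampling**. Geometric divide-and-conquer needs a small sample that represents the input with polynomially small error. The standard work-efficient constructions refine such a sample over many rounds, and each round waits for the previous one.

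Lim [16] faced a similar obstacle when joining many 2-3 trees, and removed it by pipelining. We carry that idea over to geometric partition trees. We then combine the resulting sampling algorithm with a pruning method that needs only a constant number of global processor allocations.

## 2 Related Work

Atallah et al. [3] detect whether a crossing exists in $O(\log n)$ time with $n$ CREW processors. The bounds for finding all crossings are as follows.

| Algorithm | Model | Time | Work |
|---|---|---|---|
| Goodrich [14] | CREW | $O(\log n)$ | $O(n\log^2n+k\log n)$ |
| Rüb [21] | CREW | $O(\log n\log\log n)$ | $O((n+k)\log n\log\log n)$ |
| Clarkson et al. [10] | randomized CRCW | $O(\log n)$ expected | $O(n\log n+k)$ expected |
| Amato et al. [1] | EREW | $O(\log^2n)$ | $O(n\log n+k)$ |
| Amato et al. [2] | EREW | $O(\log^{3/2}n)$ | $O(n\log n+k)$ |
| **This paper** | EREW | $O(\log n)$ | $O(n\log n+k)$ |

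The algorithms in [1, 2, 10, 14] also construct the arrangement. Ours reports the crossing pairs, and does not sort them along each segment.

Several of our ingredients are established techniques. Orders with few sign changes are the spanning paths of Chazelle and Welzl [9], and Matoušek [17] used partitions with few crossed cells to speed up sequential sampling. Lemma 5 combines Matoušek's merge-and-reduce method [18] with bounded independence, as in Goodrich and Ramos [15]. (See [7] for merge-and-reduce in the MPC model.) Lemma 22 uses the Clarkson–Shor analysis [11] under bounded independence, following [1, 19]. Removing segments that pass right through a cell is a theme of [1] and of Balaban's staircases [4].

Pipelined waves of tree updates go back to Paul et al. [20], and Cole's merge sort [12] pipelines the levels of a merge tree. The form of pipelining used here comes from [16], although we use no theorem from that paper.

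## 3 Main Results

For every $p$, an EREW PRAM with $p$ processors can deterministically report all crossings among $n$ segments in general position in
$$O\left(\frac{n\log n+k}{p}+\log n\right)$$
time (Theorem 27). The bound includes processor allocation, and $k$ need not be known. In particular, $n+k/\log n$ processors take $O(\log n)$ time.

The algorithm rests on two results that hold in every fixed dimension and allow degenerate input. Each takes $O(\log n)$ time with $n$ processors:

- Computing a **low-crossing order** of $n$ points (Theorem 15).
- Computing an **approximating sample** of size $O(n^\delta)$ with polynomially small error, for any fixed $\delta>0$ (Theorem 16).

## 4 Key Ideas

In [16], each spine node of a 2-3 tree stores one integer that summarizes the spine below it. A join consults these summaries rather than the subtrees, so it breaks into independent local adjustments, and it can proceed while earlier joins are unfinished further down.

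Our tree holds points, and the summary of a node is a **frame**, a simplex enclosing its points. A local adjustment regroups the grandchildren of a node so that those with similar frames become siblings. It handles only one frame for each large group of points, so it has enough spare processors for brute force. Adjustments further down do not invalidate these frames, and can run at the same time.

An adjustment at level $j$ takes $O(3^j)$ time and is repeated every $\Theta(3^j)$ steps, on $O(\log\log n)$ levels. Performed one at a time, the adjustments would take $O(\log n\log\log n)$ time. The pipeline takes $O(\log n)$.

For segment intersection, the further difficulty is that we cannot tell in advance which subproblems will need more processors. We let a subproblem stop as soon as it can prove that it has many crossings. Those crossings pay for more processors in the next phase, and a constant number of phases suffice.

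## 5 Parallel Computation Model

We use the EREW PRAM with real arithmetic. A cell holds an $O(\log n)$-bit integer or a real number. Reals support $+,-,\times,\div$ and comparison at unit cost, but no rounding. **Work** is time multiplied by the number of processors. Logarithms are in base 2.

We use the following standard facts:

- Prefix sums and broadcasts within blocks of length at most $M$, in an array of length $N$, take $O(\log M)$ time with $\lceil N/\log M\rceil$ processors.
- Sorting $N$ items takes $O(\log N)$ time with $N$ processors [12]. Hence so does one step of concurrent reading by $N$ processors.
- $p$ processors simulate $p'$ processors with slowdown $O(\lceil p'/p\rceil)$. Hence constant factors in processor counts do not matter.

**Lemma 1 (Shrinking Recursion).** Fix $b\ge1$. Suppose that every problem of size $m$ above some constant can be replaced by subproblems of size at most $m^{0.3}$ and total size at most $3m$, in $O(\log m)$ time with $m\log^{b-1}m$ processors. Then the whole recursion runs within the same bounds.

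*Proof.* Store the problems of depth $i$ in an array of length $3^im$. A problem in positions $[x,y)$ puts its subproblems in positions $[3x,3y)$ of the next array. Give each position $\log^{b-1}m$ virtual processors. Depth $i$ takes $O(0.3^i\log m)$ virtual steps, and so $O(0.9^i\log m)$ real steps. ⋄

**Lemma 2 (Job Scheduling).** Let an array of length $O(W)$, where $W\le n^{O(1)}$, describe independent jobs of total work $O(W)$. Suppose that each job has a known processor count and a known time bound in $O(\log n)$. Then $p$ processors can run all the jobs in $O(W/p+\log n)$ time.

*Proof.* Slow down each job of work $w\ge\log n$ so that it runs for $O(\log n)$ steps on $\lceil w/\log n\rceil$ virtual processors. Pack the other jobs into sequential batches of work $O(\log n)$. Prefix sums and broadcasts assign the jobs to $O(W/\log n+1)$ virtual processors, which we then simulate. ⋄

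## 6 Basic Geometric Operations

The operations in this section are fast but use polynomially many spare processors. Fix $D\ge2$. We identify linear functions on $\mathbb R^D$ with vectors, and points of $\mathbb R^{D-1}$ with vectors whose last coordinate is $1$. A sign is one of $-,0,+$.

### 6.1 Sampling

**Definition 3 (Ranges).** A **$w$-range** is a set of vectors whose membership is determined by the signs of $w$ linear functions. A sublist $A$ of a list $V$ is an **$\varepsilon$-approximation** (for $w$-ranges) iff, for every $w$-range, the fractions of $A$ and of $V$ that lie in it differ by at most $\varepsilon$.

For finite $U\subset\mathbb R^D$, add the standard basis to $U$ and consider every line through the origin orthogonal to $D-1$ linearly independent members. Let $\operatorname{ray}(U)$ contain two opposite non-zero vectors from each such line. It has $O(|U|^{D-1})$ members.

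**Lemma 4 (Conformal Decomposition).** Every $y\in\mathbb R^D$ is a positive combination of at most $D$ linearly independent vectors $g_i\in\operatorname{ray}(U)$ such that, for all $u\in U$, each $u\cdot g_i$ is zero or has the sign of $u\cdot y$. Every positive combination of the $g_i$ has the same signs on $U$ as $y$. The $g_i$ can be found in $O(\log|U|)$ time with $|U|^{O(1)}$ processors.

*Proof.* Consider the vectors $y'$ such that $u\cdot y'$ is zero or has the sign of $u\cdot y$, for every $u$ in $U$ or in the standard basis. They form a pointed polyhedral cone that contains $y$ and whose extreme rays are spanned by members of $\operatorname{ray}(U)$. Carathéodory's theorem gives the $g_i$, and exhaustive search finds them. If $u\cdot y\ne0$ then some $u\cdot g_i\ne0$, which proves the second claim. ⋄

**Lemma 5 (Sampling With Surplus).** For fixed $w$ and $\delta>0$ there is $\alpha>0$ such that, given $N$ vectors, we can find an $O(N^{-\alpha})$-approximation of size $O(N^\delta)$ in $O(\log N)$ time with $N^{1+\delta}$ processors.

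*Proof.* First take a group $U$ of $z^2$ vectors, where $z$ is a large prime, and arrange it in $z$ rows of length $z$. By Lemma 4, every linear function has the same signs on $U$ as a sum of at most $D$ members of $\operatorname{ray}(U)$. So the $w$-ranges cut out at most $z^e$ subsets of $U$, for a constant integer $e$, and we can enumerate them.

Take a random polynomial $f$ over $\mathbb F_z$ of degree less than $K=4(e+1)$, and select entry $f(i)$ from row $i$. These choices are uniform and $K$-wise independent. Hence the number of selected entries in a given subset has $K$-th central moment $O(z^{K/2})$. It deviates from its mean by more than $z^{3/4}$ with probability $O(z^{-e-1})$. Thus some $f$ gives a $z^{-1/4}$-approximation of size $z$. Trying every $f$ takes $O(\log z)$ time with $z^{O(1)}$ processors.

Now choose $z=\Theta(N^{\delta'})$ for a sufficiently small constant $\delta'>0$. While the list has more than $z^3$ entries, discard fewer than $z^2$ of them, divide the rest into groups, and replace each group by its sample. There are $O(1)$ rounds, and each adds at most $z^{-1}+z^{-1/4}$ to the error. ⋄

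### 6.2 Boxing

**Definition 6 (Frame).** A **frame** is a list of $D$ vectors, some of which may be zero. Its **cone** is the set of their non-negative combinations. A linear function **crosses** a frame iff it is positive on one of these vectors and negative on another.

If $h$ does not cross a frame, then it crosses no frame whose cone lies inside that frame's cone.

**Lemma 7 (Boxing).** For fixed $\delta>0$ there is $\alpha\in(0,1)$ with the following property. Given $N$ vectors, in $O(\log N)$ time with $N^{1+\delta}$ processors we can assign to each vector $v$ a frame $\operatorname{box}(v)$ whose cone contains $v$, such that:

1. Only $O(N^\delta)$ distinct boxes are used.
2. For every linear $h$, all but $O(N^{1-\alpha})$ of the vectors $v$ are **safe**, meaning that on each vector of $\operatorname{box}(v)$, $h$ is zero or has the sign of $h(v)$.

*Proof.* Use Lemma 5 to find an $O(N^{-\alpha})$-approximation $R$ for $D$-ranges, of size $O(N^{\delta'})$. Let $G=\operatorname{ray}(R)$, and let $\operatorname{box}(v)$ be the conformal decomposition of $v$ with respect to $G$, padded with zeros. For small enough $\delta'$, this gives Property 1 and the cost bounds.

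Given $h$, let $g_1,g_2,\dots\in G$ be its conformal decomposition with respect to $R$. Consider the $D$-range of vectors on which one $g_i$ is positive and another is negative. It contains no member of $R$, so it contains $O(N^{1-\alpha})$ of the given vectors.

Take any other $v$, and by symmetry assume that $g_i\cdot v\ge0$ for all $i$. On each vector of $\operatorname{box}(v)$, every $g_i$ is non-negative, and is zero if $g_i\cdot v=0$. Since $h$ is a positive combination of the $g_i$, the vector $v$ is safe. ⋄

## 7 Pipelined Regrouping

### 7.1 Preliminaries & Notation

Intersect a cone generated by $D^2$ vectors with the cone of a frame. The result is generated by $O(1)$ vectors, which linear elimination computes in $O(1)$ time. By Carathéodory's theorem it is therefore a union of the cones of at most $C$ frames, where $C\ge2$ depends only on $D$.

We fix constants in this order:

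- $\delta=1/(18D)$, with $\alpha$ as in Lemma 7, and $\sigma=\min(\alpha,1/12)$.
- A power of two $\Lambda\ge(2C)^{11}$.
- A sufficiently large integer $q$. In particular, $q^\sigma\ge10C\Lambda^{18}$.

Let $q_j=q^{3^j}$ and $m_j=q_j/q$, so that $m_0=1$. **When discussing level $j$ we write $Q=q_{j-1}$**, so that
$$m_j/m_{j-1}=Q^2,\qquad m_{j+1}/m_j=Q^6.$$

Assume for now that there are $n=m_J$ points, where $J\ge2$. Translate them so that all coordinates are non-negative.

We maintain a tree with levels $0,\dots,J$, whose nodes on each level partition the points. A level-$j$ node $u$ has $|u|\le m_j$ points, a frame whose cone contains them, and a bit saying whether it is **spoiled**.

Initially every level-$j$ node consists of $m_j$ consecutive points, and no node is spoiled. The frame of a leaf is its point padded with zeros. Every other frame is the standard basis.

### 7.2 Local Adjustments

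**Definition 8 (Regrouping).** For $1\le j<J$, the adjustment $\operatorname{Regroup}(j)$ does the following at every level-$(j+1)$ node $u$:

1. **Classifying phase:** Call a grandchild of $u$ **small** iff it has fewer than $m_{j-1}/Q^\sigma$ points. If $u$ is spoiled, put all its grandchildren in the **waste class**. Otherwise put the small ones in the waste class, and apply Lemma 7 to the list of all frame vectors of the others. Two of these grandchildren are in the same class iff their frames receive the same $D$-tuple of boxes.
2. **Packing phase:** List the points of each class, grandchild by grandchild, in any order. A grandchild whose first point has offset $o$ goes into **pack** $\lfloor2o/m_j\rfloor$ of its class.
3. **Splitting phase:** Each waste pack becomes a spoiled level-$j$ node with the frame of $u$, and its points get **tag** $1$. For any other pack, intersect the cone generated by its boxes with the cone of $u$'s frame, and express the result by at most $C$ frames. Tag each point with the index of the first of these whose cone contains it. Points of the pack with equal tags form an unspoiled level-$j$ node with that frame. These new nodes replace the children of $u$.
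4. **Cutting phase:** Replace each node below level $j$ by its non-empty intersections with the new level-$j$ nodes. These inherit its frame and its bit.

Lemma 7 is applied to $N\le DQ^{8+\sigma}\le Q^9$ vectors, so there are $O(Q^{9\delta D})+1\le Q$ classes. A class of $s$ points gives at most $2s/m_j+1$ packs, each of at most $m_j/2+m_{j-1}\le m_j$ points. Consequently,
$$u\text{ ends with at most }C(2|u|/m_j+Q)\text{ children.}\tag{1}$$
Every node below level $j$ lies in a single pack, so it is cut into at most $C$ parts, according to the tags. Nodes above level $j$ keep their points, frames and bits.

**Definition 9 (Schedule).** Time is divided into **ticks** $t=1,\dots,T$, where $T=3^J\log\Lambda=O(\log n)$. Tick $t$ is **due** for level $j$, where $1\le j<J$, iff $t/3^j$ is an integer congruent to $2$ or $8$ modulo $9$. At such a tick we perform $\operatorname{Regroup}(j)$.

A tick is due for at most one level. The first due tick for level $j$ is $2\cdot3^j$, and consecutive ones are between $3\cdot3^j$ and $6\cdot3^j$ apart.

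We first analyze the adjustments as though each were instantaneous. The next lemma, which plays the role of the independence lemma in [16], will let us overlap them.

**Lemma 10 (Adjustment Independence).** Let $t$ be due for level $j$. The nodes on levels $j-1$ and above do not change at any tick strictly between $t-4\cdot3^{j-1}$ and $t$. If $j\ge2$, then tick $t-4\cdot3^{j-1}$ is due for level $j-1$.

*Proof.* These nodes change only under adjustments at levels $j-1$ and above, which occur at multiples of $3^{j-1}$. We have $t/3^{j-1}\equiv6\pmod9$, so the four preceding multiples have residues $5,4,3,2$.

Residues $5$ and $4$ could only be due for level $j-1$, and are not. Residue $3$ could only be due for level $j$, but its quotient by $3^j$ is $1$ modulo $3$. Residue $2$ is due for level $j-1$ if $j\ge2$. ⋄

### 7.3 Convergence

**Lemma 11 (Degree Bounds).**

1. An unspoiled level-$j$ node always has at most $q_{j-1}^{2+\sigma}$ children.
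2. Just before $\operatorname{Regroup}(j)$, an unspoiled level-$(j+1)$ node has at most $3CQ^8$ grandchildren.

*Proof.* Property 1 holds initially. An unspoiled node created by $\operatorname{Regroup}(j)$ comes from a pack with at most $Q^{2+\sigma}$ members, since none of them is small. Cutting a node gives no part more children than the node had. After $\operatorname{Regroup}(j-1)$, (1) bounds the number of children by $C(2Q^2+Q)\le Q^{2+\sigma}$. Nothing else changes this number.

For Property 2, each level-$j$ node $v$ has at most $C(2|v|/m_{j-1}+Q)$ children at that moment. This is trivial for $j=1$, and follows from (1) and Lemma 10 for $j\ge2$. By Property 1 we sum over at most $Q^{6+3\sigma}$ nodes $v$, obtaining at most $2CQ^8+CQ^{7+3\sigma}\le3CQ^8$. ⋄

Fix a linear function $h$, and call a node **crossed** iff $h$ crosses its frame. Define
$$X_j=\frac{m_j}{n}\cdot\#\{\text{crossed level-}j\text{ nodes}\},$$
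and define $Y_j$ in the same way but counting only spoiled crossed nodes. We always have $X_0=Y_0=Y_J=0$ and $X_J\le1$.

**Lemma 12 (Regrouping Progress).** Let $\varepsilon_j=10C\,q_{j-1}^{-\sigma}$. The values after $\operatorname{Regroup}(j)$, marked with primes, satisfy
$$X_j'\le2CX_{j-1}+3Y_{j+1}+\varepsilon_jX_{j+1},\qquad Y_j'\le3Y_{j+1}+\varepsilon_jX_{j+1}.$$
For $i<j$, we have $X_i'\le CX_i$ and $Y_i'\le CY_i$.

*Proof.* The last claim holds because each node is cut into at most $C$ parts. For the others, we count the new crossed children of each level-$(j+1)$ node $u$.

If $u$ is not crossed, there are none, because the new cones lie inside its cone. If $u$ is crossed and spoiled, it gets at most $2Q^6+1\le3Q^6$ children.

Suppose that $u$ is crossed and unspoiled, and has $c_u$ crossed grandchildren. By Lemma 11, its waste class has at most $3CQ^{8-\sigma}m_{j-1}$ points. This gives at most $7CQ^{6-\sigma}$ spoiled children.

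Every other crossed child comes from a class whose boxes together contain a vector on which $h$ is positive and a vector on which $h$ is negative. Each member of such a class is crossed or has an unsafe frame vector. Since $\sigma\le\alpha$, the number of unsafe vectors is
$$O\big(Q^{(8+\sigma)(1-\alpha)}\big)=O(Q^{8-7\sigma})\le Q^{8-\sigma}.$$
So these classes have at most $(c_u+Q^{8-\sigma})m_{j-1}$ points in total. The number of children they give is at most
$$C\big(2(c_u+Q^{8-\sigma})/Q^2+Q\big)\le2Cc_u/Q^2+3CQ^{6-\sigma}.$$
Sum over $u$ and multiply by $m_j/n$. ⋄

**Lemma 13 (Decay).** Let $\Lambda_j=\Lambda^{3^j}$. After tick $t$, where $0\le t\le T$, every level satisfies
$$X_j\le2^{-t}\Lambda_j,\qquad Y_j\le2^{-t}/\Lambda_j.$$

*Proof.* This holds for level $0$, and for level $J$ because $2^T=\Lambda_J$. For $1\le j<J$ we use induction on $t$. Our choice of constants gives
$$\varepsilon_j\le\Lambda_{j+1}^{-2},\qquad 8C(2C)^{6\cdot3^j}\le\Lambda_j/\Lambda_{j-1}\le\Lambda_{j+1}/\Lambda_j.\tag{2}$$

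If level $j$ has not yet been due, then $t<2\cdot3^j$. Thus $X_j\le C^t\le2^{-t}\Lambda_j$ and $Y_j=0$.

Otherwise let $s\le t$ be its last due tick. Apply Lemma 12 to the bounds for tick $s-1$. After tick $s$ we get
$$X_j\le2^{1-s}\left(2C\Lambda_{j-1}+\frac4{\Lambda_{j+1}}\right)\le8C\,2^{-s}\Lambda_{j-1},\qquad Y_j\le\frac{8\cdot2^{-s}}{\Lambda_{j+1}}.$$
Each later tick up to $t$ multiplies these quantities by at most $C$. Since $C^{t-s}2^{-s}=(2C)^{t-s}2^{-t}$ and $t-s\le6\cdot3^j$, the claim follows from (2). ⋄

### 7.4 Running the Pipeline

**Lemma 14 (Pipeline Costs).** The schedule can be executed in $O(\log n)$ time with $n$ processors.

*Proof.* For each level $i$, an array $\Pi_i$ lists the points node by node, as they stood after the last $\operatorname{Regroup}(i)$, or initially if there was none. Each entry carries its node's boundaries, frame and bit. We never execute the cutting phase explicitly. Instead we keep the tags in a table indexed by tick and point.

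Level $j$ has its own team of $\lceil n/3^{j-1}\rceil$ processors, so the teams have $O(n)$ processors in total. The adjustment due at tick $t$ is computed by a job that starts after tick $t-3^j$ and publishes the new $\Pi_j$ and the tags at tick $t$.

At most one job starts and at most one job ends at each tick. A further $n$ processors copy the input of the former into its private memory and publish the output of the latter, in $O(1)$ steps. The schedule is fixed in advance, and each processor has its own copy.

The job needs only the nodes on levels $j-1$ and $j+1$. By Lemma 10 these do not change while it runs, and $\Pi_{j-1}$ is up to date. The array $\Pi_{j+1}$ lacks only the cuts made by adjustments above level $j+1$ since it was written. These occur at multiples of $3^{j+2}$, within a period of at most $2\cdot3^{j+2}$ ticks, so there are at most two of them. The job recovers level $j+1$ by partitioning each block of $\Pi_{j+1}$ according to these two tags.

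The first point of each grandchild passes that grandchild's size and frame from $\Pi_{j-1}$ to the block of its grandparent $u$, through a cell indexed by the point. Prefix sums gather the non-small grandchildren. We apply Lemma 7 and sort them by class, using the team's processors in the block of $u$.

There are enough processors for this. For $j=1$, the problem has constant size. For $j\ge2$, we have $q\le Q^{1/3}$, so a non-small grandchild has at least $Q^{7/12}$ points. Also $Q^{1/12}\ge3^{j-1}$. Thus $N$ frame vectors come with $\Omega(NQ^{1/2})$ processors, and $NQ^{1/2}\ge N^{1+\delta}$.

Prefix sums then give each grandchild its destination and its pack. It broadcasts these and its new frames to its points within $\Pi_{j-1}$. Each point computes its tag in $O(1)$ steps and moves to its destination. Finally each pack is partitioned by tag.

All blocks involved have length at most $m_{j+1}$, so the job takes $O(\log m_{j+1})=O(3^j)$ steps. It meets its deadline if a tick lasts a sufficiently large constant number of steps. ⋄

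**Theorem 15 (Low-Crossing Order).** For each fixed $d$ there is $c\in(0,1)$ with the following property. Any $n$ points in $\mathbb R^d$ can be ordered, in $O(\log n)$ time with $n$ processors, so that every affine function changes sign $O(n^{1-c})$ times along the order.

*Proof.* First let $n=m_J$. Run the schedule and output $\Pi_{J-1}$, which is always up to date.

Suppose that $h$ vanishes at none of the points. Then it has constant sign on every uncrossed node. By Lemma 13, the crossed nodes on level $J-1$ contain at most
$$n\Lambda_{J-1}/\Lambda_J\le n^{1-c'}$$
points, where $c'=\frac23\log_q\Lambda$. By Lemma 11 applied to the root, that level has at most $q_{J-1}^{2+\sigma}=O(n^{3/4})$ nodes. So $h$ changes sign $O(n^{1-c'}+n^{3/4})$ times.

For an arbitrary $h$, every sign change is a sign change of $h+\eta$ or of $h-\eta$, for sufficiently small $\eta>0$.

For general $n$, take the largest $m_J\le n$, so that $m_J=\Omega(n^{1/3})$. Divide the points into groups of size $m_J$, padding the last with copies. Order the groups separately, concatenate them, and delete the copies. This gives the theorem with $c=\min(c',1/4)/3$. ⋄

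### 7.5 Batch Operations

In this subsection $d$ and $w$ are fixed.

**Theorem 16 (Optimal Sampling).** For each $\delta>0$ there is $\alpha>0$ such that an $O(n^{-\alpha})$-approximation of size $O(n^\delta)$ of $n$ points can be found in $O(\log n)$ time with $n$ processors.

*Proof.* Cut a low-crossing order into blocks of $\lceil n^{c/2}\rceil$ points, and take the first point of each. A $w$-range splits only $O(n^{1-c})$ blocks. So we obtain an $O(n^{-c/2})$-approximation of size $O(n^{1-c/2})$. Apply Lemma 5 to it with exponent $\min(\delta,c/2)$. ⋄

**Lemma 17 (Batch Classification).** There is $\beta\in(0,1)$ with the following property. Take at most $n$ points and $O(n^\beta)$ $w$-ranges. In $O(\log n)$ time with $n$ processors, we can partition the points into $O(n^{1-\beta})$ groups that no given range splits, and tabulate which groups lie in which ranges. If there are $O(n)$ incidences between points and ranges, we can also list them.

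*Proof.* Let $U$ be the set of the $s=O(n^\beta)$ functions that define the ranges. Cut a low-crossing order into blocks as above.

For the first point of each block, find its conformal decomposition with respect to $U$. Let $P$ be the set of positive combinations of those vectors. By Lemma 4, no given range splits $P$. Since the vectors are linearly independent, $P$ is itself a $D$-range.

Broadcast $P$ within the block, and let each point test whether it lies in $P$. If all do, the block is one group. Otherwise break it into single points.

There are $s^{O(1)}$ possible sets $P$, and each splits $O(n^{1-c})$ blocks. So there are $s^{O(1)}n^{1-c/2}$ groups. For small enough $\beta$ this is $O(n^{1-\beta})$, and $O(n)$ processors suffice for the exhaustive searches. Test one point of each group against each range. The incidences are then listed by prefix sums and one step of concurrent reading. ⋄

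**Lemma 18 (Batch Search).** Take a sequence of at most $m$ $w$-ranges and at most $m$ points, such that the ranges containing any one point form a prefix of the sequence. The lengths of all these prefixes can be found in $O(\log m)$ time with $m$ processors.

*Proof.* Let $m'=\lceil m^{1/4}\rceil$ and mark every $m'$-th range. We first locate the points among the marked ranges.

In each round, the marked ranges are divided into runs, and each point knows the run containing its answer. Sort the points by run, and divide the points of each run into batches of at most $m'$. There are $O(m/m')$ batches. By Lemma 17, classify each batch against $\lceil m'^\beta\rceil$ evenly spaced marked ranges of its run. This shortens the runs by a factor $\Omega(m'^\beta)$, so $O(1)$ rounds suffice.

Each point is now confined to a stretch of fewer than $m'$ unmarked ranges. Batch the points once more, and give each batch a copy of its stretch. This produces at most $2m/m'+1$ problems of size $m'$, and Lemma 1 applies. ⋄

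## 8 Optimal Parallel Segment Intersection

### 8.1 Preliminaries & Notation

**Definition 19 (Instance).** An **instance** is a finite set $S$ of open segments in **general position**, meaning that:

- The closures of two segments share at most one point. This point is either interior to both (a **crossing**) or an endpoint of both.
- No point lies in the closures of three segments.

We write $\operatorname{cr}(S)$ for the number of crossings.

Clipping an instance to an open convex polygon gives an instance. Each clipped piece remembers the input segment it came from.

Encode a segment as a point of $\mathbb R^7$, by its two endpoints and the three coefficients of its line. The segments crossing a given segment form a $4$-range. The segments meeting a given open trapezoid form a $12$-range. Indeed, a segment misses the trapezoid iff its own line, or the line through a side, weakly separates the two. From now on, $\beta$ is the constant in Lemma 17 for $d=7$ and $w=12$.

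**Definition 20 (Products and Reductions).** A **product** consists of two arrays $X,Y$ of numbered segments, stored in memory of its own. Its **area** is $|X||Y|$. It **reports** each pair $(x,y)\in X\times Y$ such that $x$ crosses $y$ and has the smaller number.

A **reduction** of $S$ is a collection of instances and products, made of pieces of segments of $S$, that accounts for each crossing of $S$ exactly once. The crossing is either a crossing of one of the instances or is reported by one of the products. We also require the total area of the products to be $O(1)$ times the number of pairs they report.

A single known crossing is a product of area $1$. Any product can be expanded into its reported pairs in $O(\log n)$ time, with work proportional to its area, by broadcasting along rows and columns.

**Lemma 21 (Bipartite Crossings).** Let $X,Y$ be subsets of an instance, each of size at most $m$. In $O(\log m)$ time with $m^{2-\beta}$ processors, we can partition the crossing pairs in $X\times Y$ into products.

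*Proof.* Divide $X$ into $O(m^{1-\beta})$ batches of at most $\lceil m^\beta\rceil$ segments. For each batch, classify a copy of $Y$ against the ranges of segments crossing the batch's members (Lemma 17). Each group, together with the members of the batch that cross it, is a product. ⋄

### 8.2 Cutting

**Lemma 22 (Cut or Certify).** There are constants $\gamma\in(0,\beta)$, $\kappa>0$, $K_0$ and $n_0$ with the following property. Given an instance $S$ of size $m\ge n_0$, in $O(\log m)$ time with $m$ processors we can do one of the following:

1. Certify that $S$ is **dense**, meaning that $\operatorname{cr}(S)\ge m^{2-\gamma}$.
2. Find disjoint open trapezoids (possibly triangles), clip $S$ to each, and list the crossings that lie in none of them. The clipped instances have size at most $m^{1-\kappa}$ and total size at most $K_0m$.

*Proof.* By Theorem 16, find an $\varepsilon$-approximation $A$ of $S$ for $12$-ranges, where $\varepsilon=m^{-\gamma}$ and $\gamma<\beta$. We make its size $a$ so small a power of $m$ that all the $a^{O(1)}$-processor computations below fit within $m$ processors.

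***Testing density.*** Apply the approximation property to each member of a pair in turn. This gives
$$\left|\frac{2\operatorname{cr}(S)}{m^2}-\frac{2\operatorname{cr}(A)}{a^2}\right|\le2\varepsilon.$$
Count $\operatorname{cr}(A)$ by brute force. If it is at least $2\varepsilon a^2$, then $S$ is dense. So assume that $\operatorname{cr}(A)<2\varepsilon a^2$.

***Choosing a sample.*** Choose a vertical direction that is not parallel to any segment of $S$, nor to any line through two distinct endpoints or crossings of $A$. Enclose $S$ in a box with two vertical sides.

For $R\subseteq A$, let $\mathcal T(R)$ be the usual vertical decomposition of the box, which has $O(1+|R|+\operatorname{cr}(R))$ trapezoids. Each trapezoid $\tau$ has $O(1)$ minimal defining sets $B\subseteq A$, each of at most four segments. It belongs to $\mathcal T(R)$ iff $R$ contains one of these sets and no segment of $R$ meets $\tau$. Let $\ell(\tau)$ be the number of segments of $A$ that meet $\tau$.

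Let $r=\lfloor m^\gamma\rfloor$, so that $\varepsilon r\le1$. We seek $R$ such that
$$|\mathcal T(R)|=O(r),\qquad\sum_{\tau\in\mathcal T(R)}\ell(\tau)=O(a),\qquad\max_{\tau\in\mathcal T(R)}\ell(\tau)\le a/\sqrt r.\tag{3}$$
If $a\le r$, take $R=A$. Otherwise take a prime $z\in[a,2a]$ and a random polynomial $f$ over $\mathbb F_z$ of degree at most $17$. Put the $i$-th segment in $R$ iff $f(i)<r$. These choices are $18$-wise independent, each with probability $\pi=r/z$.

For $\ell\ge2$, consider the pairs $(\tau,B)$ with $|B|=i$ and $\ell(\tau)\le\ell$. In a fully independent sample of rate $1/\ell$, each appears with probability at least $\ell^{-i}/4$. Hence their number is
$$O\big(\ell^i(1+a/\ell+\varepsilon a^2/\ell^2)\big).$$
For $\ell=2^j/\pi$ with $j\ge1$, this is $O((2^j/\pi)^ir)$.

Suppose that $2^{j-1}/\pi<\ell(\tau)\le2^j/\pi$. Conditioned on $B\subseteq R$, the other choices are $14$-wise independent. By the $14$-th moment bound, $R$ avoids all segments meeting $\tau$ with conditional probability $O(2^{-7j})$.

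So the expected number of trapezoids of $\mathcal T(R)$ in this band is $O(r2^{4j}2^{-7j})=O(r2^{-3j})$. The expected number with $\ell(\tau)\le1/\pi$ is $O(r)$. Summing over $j$ gives the first two bounds of (3) in expectation.

A trapezoid violating the third bound has $2^j>\sqrt r/2$, so the expected number of violations is $O(r^{-1/2})$. By Markov's inequality, some $f$ satisfies (3). We find it by trying every $f$.

***Clipping.*** At most $m(\ell(\tau)/a+\varepsilon)$ segments of $S$ meet $\tau$. By (3), these numbers sum to $O(m)$, and each is $O(m/\sqrt r)$. So we can take $\kappa=\gamma/3$. Since $r\le m^\beta$, Lemma 17 produces the clipped instances.

***Boundary crossings.*** Consider a crossing that lies in no trapezoid. It is the right endpoint of a clipped piece of each of its two segments that is not in $R$. If neither is in $R$, we find it by sorting the right endpoints of the pieces.

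The same observation, together with $|R|+\operatorname{cr}(R)=O(r)$, shows that only $O(m)$ crossings involve $R$. Lemma 17 lists these. We remove duplicates by sorting. ⋄

Call an instance **tiny** iff its size is less than $n_0^4$. Call it **terminal** iff it is tiny or has been certified dense.

**Lemma 23 (Crude Reduction).** There is a constant $e$ such that an instance of size $m$ can be reduced to products and terminal instances in $O(\log m)$ time with $m\log^em$ processors.

*Proof.* Apply Lemma 22 recursively. At depth $i$, the instances have size at most $m^{(1-\kappa)^i}$ and total size at most $K_0^im$. The depth is $O(\log\log m)$, so the total size stays below $m\log^em$ for a suitable $e$. Lay out the instances as in Lemma 1, with $K_0$ in place of $3$. The times for successive depths decrease geometrically. ⋄

### 8.3 Pruning

We now remove the polylogarithmic growth in Lemma 23. Consider an instance contained in a bounded open convex polygon with $O(1)$ sides.

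**Definition 24 (Steady Chords).** A **chord** is a segment with both endpoints on the polygon's boundary. Assign each chord to a pair of sides containing its endpoints. Chords with the same pair form a **family**.

Rank the chords of a family counterclockwise along the first side, and again clockwise along the second. Break ties on either side by the position on the other. A chord is **$t$-steady** iff its two ranks differ by at most $t$.

Two chords of a family cross iff the two rankings order them differently. This has two consequences:

- A chord that is not $t$-steady has more than $t$ crossings.
- Two $t$-steady chords whose first ranks differ by more than $2t$ do not cross.

**Lemma 25 (Steady Chord Crossings).** Fix $b\ge1$. Let the instance have size $\mu\ge2$, and let $t=\lceil\log^{b(1+\beta)}\mu\rceil$. In $O(\log\mu)$ time with $\mu\log^{b-1}\mu$ processors, we can find the $t$-steady chords and produce products that report, once each, exactly the crossings involving them. The total area is $O(1)$ times the number of these crossings.

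*Proof.* Find the steady chords by sorting, and number the segments with the steady chords first. We treat each of the $O(1)$ families separately. Let its steady chords be $c_1,c_2,\dots$ in order of first rank.

Each chord divides the polygon into a part **before** it and a part **after** it, in the direction of increasing rank. Suppose that $i'>i+2t$. Then a point of the polygon on or after $c_{i'}$ is strictly after $c_i$. Likewise, a point on or before $c_i$ is strictly before $c_{i'}$.

Mark the chords whose index is a multiple of $2t+1$. For each end of each segment $y$ of the instance, consider a point of $y$ infinitesimally close to that end. Whether this point is on or after a given chord is a $2$-range condition on $y$. So Lemma 18 finds the index $j$ of the last marked chord for which this holds, where $j=0$ if there is none. The point is strictly after $c_i$ for $i<j-5t$, and strictly before $c_i$ for $i>j+5t$.

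Let $j\le j'$ be the indices found for the two ends of $y$. Let $I_y$ consist of the chords with indices in $[j-5t,\,j'+5t]$. Every $c_i$ that crosses $y$ is in $I_y$, and all but at most $22t$ chords of $I_y$ cross $y$.

Let $\lambda_0$ be the least power of two that is at least $44t$. Let $\lambda$ be the least power of two that is at least $\max(|I_y|,\lambda_0)$. Then $I_y$ is covered by at most two aligned windows of length $\lambda$ in the chord array, and $y$ **requests** these windows. Sort the requests by window, and make one copy of the chord array for each of the $O(\log\mu)$ window lengths. There are two kinds of window:

- **Length $\lambda>\lambda_0$.** The window and the segments requesting it form a product, with the window as its first array. Each such $y$ has $|I_y|>44t$. It contributes at most $4|I_y|$ to the total area, and crosses at least $|I_y|/2$ chords.
- **Length $\lambda_0$.** Divide the window's requests into batches of at most $\lambda_0$, and apply Lemma 21 to a copy of the window and each batch.

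Since $\lambda_0=O(\mu)$, there are $O(\mu/\lambda_0)$ calls to Lemma 21. They take $O(\log\lambda_0)$ time, and their total work is
$$O(\mu\lambda_0^{1-\beta}\log\lambda_0)=O\big(\mu\log^{b(1-\beta^2)}\mu\cdot\log\lambda_0\big)=O(\mu\log^b\mu).$$
So they can be simulated within the stated bounds.

Every ordered pair consisting of a steady chord and a segment crossing it occurs in exactly one product. The total area is $O(1)$ times the number of such pairs. By our numbering, each crossing involving a steady chord is reported exactly once. ⋄

Let $i_0$ be the least integer with $(1-\kappa)^{i_0}\le0.3$, and let $K=K_0^{i_0}$. Call an instance of size $m$ **$b$-heavy** iff it has at least $m\log^bm/(2K)$ crossings.

**Lemma 26 (Pruned Reduction).** Fix $b\ge1$. An instance of size $m$ can be reduced to products, terminal instances and $b(1+\beta)$-heavy instances in $O(\log m)$ time with $m\log^{b-1}m$ processors.

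*Proof.* We describe one step of a recursion, for an instance $S$ that is not tiny.

Perform $i_0$ rounds of Lemma 22, each applied to the current instances of size more than $m^{0.3}$. Set aside all terminal instances and listed crossings. What remains is $S$ clipped to some disjoint open convex polygons, each an intersection of at most $i_0$ trapezoids. These instances have size at most $m^{0.3}$ and total size at most $Km$.

Consider one of them, of size $\mu$, and take $t$ as in Lemma 25. There are two cases:

- **More than $\mu/K$ of its chords are not $t$-steady.** Then it has more than $\mu t/(2K)$ crossings. Set it aside as a $b(1+\beta)$-heavy instance.
- **Otherwise,** apply Lemma 25, delete the steady chords, and recurse on the remaining segments.

Every crossing is accounted for exactly once.

A piece that is not a chord has an endpoint inside its polygon, and this must be an endpoint of a segment of $S$. The polygons are disjoint, so there are at most $2m$ such pieces. At most $Km/K=m$ chords are retained. Hence the recursive instances have total size at most $3m$, and Lemma 1 applies. ⋄

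### 8.4 The Full Algorithm

Let $b_i=(1+\beta)^i$, and let $L$ be the least positive integer with $b_L\ge e+1$. Note that $L$ is a constant. The algorithm has the following phases:

1. **Initial phase:** Apply Lemma 26 with $b=1$ to the input.
2. **Heavy phases:** For $i=1,\dots,L-1$, apply Lemma 26 with $b=b_i$ to each $b_i$-heavy instance set aside by the previous phase. Then apply Lemma 23 to each remaining $b_L$-heavy instance.
3. **Terminal phase:** Turn each tiny instance $S$ into the product $S\times S$. Apply Lemma 21 with $X=Y=S$ to each other terminal instance $S$.
4. **Reporting phase:** Expand all products, and compact the reported pairs into one array.

**Theorem 27 (Segment Intersection Costs).** For every $p\ge1$, the $k$ crossing pairs of $n$ segments in general position can be reported deterministically on a $p$-processor EREW PRAM in $O((n\log n+k)/p+\log n)$ time.

*Proof.* Each reduction accounts for every crossing exactly once, so the output is correct. For the same reason, the instances processed in any one phase have at most $k$ crossings in total.

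The initial phase takes $O(n\log n)$ work. In a heavy phase, a $b_i$-heavy instance $S$ of size $m$ takes $O(m\log^{b_i}m)=O(\operatorname{cr}(S))$ work. This includes the last heavy phase, because $b_L\ge e+1$. So each heavy phase takes $O(k)$ work.

In the terminal phase, a dense instance $S$ takes $O(m^{2-\beta}\log m)=O(\operatorname{cr}(S))$ work, because $\gamma<\beta$. Its products have area $2\operatorname{cr}(S)$. A tiny instance takes $O(1)$ work and gives area $O(1)$, which we charge to the work that created it. Hence all products together have area $O(n\log n+k)$, and this bounds the work of the reporting phase.

Every phase consists of independent jobs. Each job runs in $O(\log n)$ time, with a processor count and a time bound determined by the size of its input. It leaves its output in a workspace of size proportional to its work. So the jobs of a phase can be read off from the earlier workspaces, whose total size is $O(n\log n+k)$. Apply Lemma 2 to each of the $O(1)$ phases. ⋄

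## 9 Conclusions

Segment crossings can be reported deterministically with optimal time and optimal work, without concurrent reads or writes. The step that makes this possible is pipelining by summaries: as with the spine structures in [16], a constant-size description of a subtree lets work above it overlap with work inside it. The low-crossing order holds in every fixed dimension and does not involve segments, so it may help to derandomize other parallel geometric algorithms.

The constants are very large. Also, frames are computed from earlier frames, so our bounds rely on unit-cost real arithmetic and say nothing about bit complexity. Can the same bounds be obtained using only predicates of bounded degree in the input?

Finally, our algorithm lists the crossings without ordering them along the segments. Can the full arrangement also be constructed deterministically in $O(\log n)$ time and $O(n\log n+k)$ work?
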